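\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}[\mathrm{i}]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{Oriented Kesten--McKay and circular laws\\for random subensembles of flat frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limiting eigenvalue distribution of a square matrix whose columns are drawn at random from a deterministic frame.
For Paley equiangular tight frames, and for every incoherent tight frame with flat entries, the limit is the oriented Kesten--McKay law.
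This follows from a general bound on small singular values that requires no independence or smoothness among the entries.
The same bound gives the circular law for i.i.d.\ columns with highly dependent coordinates, such as $4$-wise independent signs.
\end{abstract}

\section{Introduction}

A finite \textbf{frame} is a spanning sequence $\varphi_1,\ldots,\varphi_n$ in $\C^m$, which we identify with the $m\times n$ matrix $\Phi$ having these columns.
Its \textbf{redundancy} is $n/m$, and it is \textbf{tight} if $\Phi\Phi^*$ is a multiple of the identity.
A tight frame of unit vectors is \textbf{equiangular} if the off-diagonal entries of $\Phi^*\Phi$ share a common modulus.

Haikin, Zamir and Gavish~\cite{HZG} proposed that a random subensemble of a good deterministic frame has the same spectral behavior as a block of a Haar unitary matrix.
For the distribution of singular values, Magsino, Mixon and Parshall~\cite{MMP} confirmed this for real equiangular tight frames of redundancy $2$, where the Kesten--McKay law appears.
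Kunisky~\cite{Kunisky} then treated incoherent tight frames of every fixed redundancy; see also~\cite{Farrell,AF}.

In this paper, we show that this universality extends to the complex eigenvalues of square subensembles.
Moments do not determine these eigenvalues.
One must also bound the small singular values of $X-zI$, and the usual arguments for doing so need far more randomness than a subensemble provides.
The circular law of Tao and Vu~\cite{TV} uses independent entries, and the single ring theorem~\cite{GKZ,RVunitary} uses Haar invariance.
Extensions to dependent entries have relied on special structure, such as log-concavity~\cite{Adamczak,AC}, prescribed row sums~\cite{NV}, or exchangeability of all the entries~\cite{ACW}.

We assume only norm bounds.
Given $K\geq2$, we say $\Phi\in\C^{m\times n}$ is \textbf{$K$-flat} if
\begin{itemize}
\item[(i)] $(1+1/K)m\leq n\leq Km$,
\item[(ii)] $\|\Phi\|_{2\to2}\leq K$, and
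\item[(iii)] every row and column of $\Phi$ has $2$-norm at least $1/K$ and $4$-norm at most $Kn^{-1/4}$.
\end{itemize}
For example, if $q\equiv3\bmod4$ is prime, then the rows of the $q\times q$ Fourier matrix indexed by the nonzero squares form a Paley equiangular tight frame whose entries all have modulus $m^{-1/2}$ after scaling.
The real Paley equiangular tight frames are also flat in a natural basis.
Indeed, their conference matrices are equivalent to $2\times2$ arrays of circulants~\cite{GS}, and so they have orthonormal eigenvectors with entries of modulus at most $\sqrt{2/n}$.

Let $\sigma\colon[m]\to[n]$ be a uniformly random injection.
We write $X\sim\operatorname{Col}(\Phi)$ for the $m\times m$ matrix with columns $\varphi_{\sigma(1)},\ldots,\varphi_{\sigma(m)}$.
If $\Phi$ is random, then $\sigma$ is drawn independently of it.
For a square matrix $Z$, let $\mu_Z$ and $\nu_Z$ denote the uniform probability measures on its eigenvalues and on its singular values $s_i(Z)$, respectively.
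Random measures are said to \textbf{converge} if they converge weakly in probability.
Our main result says that for flat frames, the singular values always determine the eigenvalues.

\begin{theorem}
\label{thm.main}
Fix $K\geq2$.
\begin{itemize}
\item[(a)]
For every $\eps>0$, there exist $C$ and $m_0$ with the following property.
Suppose $\Phi$ is $K$-flat with $m\geq m_0$, put $a:=\frac1n\sum_{j,l}\Phi_{jl}$, and take $z\in\C$ with $1/K\leq|z|\leq K$ and $|z-a|\geq1/K$.
Then with probability at least $1-\eps$, the matrix $X\sim\operatorname{Col}(\Phi)$ satisfies
\[
s_{\min}(X-zI)\geq\frac{1}{Cm},
\qquad
\frac1m\sum_{i=1}^ms_i(X-zI)^{-1/2}\leq C.
\]
\item[(b)]
Let $\Phi_m$ be possibly random matrices with $m$ rows that are $K$-flat with probability $1-o(1)$, and draw $X_m\sim\operatorname{Col}(\Phi_m)$.
Suppose that for almost every $z$, $\nu_{X_m-zI}$ converges to a non-random measure $\nu_z$.
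Then $\mu_{X_m}$ converges to the unique probability measure $\mu$ such that
\[
\int\log|\lambda-z|\,d\mu(\lambda)=\int\log s\,d\nu_z(s)
\qquad\text{for almost every }z.
\]
\end{itemize}
\end{theorem}

In the language of free probability, (b) says that convergence in $*$-moments forces the eigenvalues to converge to the Brown measure.
We give two applications.
For $v>1$, define the \textbf{oriented Kesten--McKay distribution} by
\[
d\mu_{\operatorname{OKM}(v)}=\frac{v^2(v-1)}{\pi(v^2-|z|^2)^2}\,1_{\{|z|^2\leq v\}}\,d^2z.
\]
For integers $v$, this is the law associated with random $v$-regular digraphs~\cite{BC}.

\begin{theorem}
\label{thm.okm}
Let $\Phi_m$ be $K$-flat frames with $n/m\to v$, $\Phi_m\Phi_m^*=\frac nmI$, and $\|\Phi_m^*\Phi_m-I\|_{\max}\to0$.
Draw $X_m\sim\operatorname{Col}(\Phi_m)$.
Then $\mu_{\sqrt vX_m}$ converges to $\mu_{\operatorname{OKM}(v)}$.
\end{theorem}

This covers both Paley families, with $v=2$.
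By Hoeffding's inequality, it also covers random $m\times m$ submatrices of arbitrary $n\times n$ Fourier, Hadamard and conference matrices, with rows and columns drawn independently and listed in the order drawn.

The second application comes from viewing $m$ i.i.d.\ vectors as a random subensemble of $2m$ i.i.d.\ vectors.

\begin{theorem}
\label{thm.circular}
For each $m$, let $x$ be a random vector in $\C^m$ with $\E xx^*=\frac1mI$.
Suppose that
\begin{itemize}
\item[(i)] $x^*Rx-\frac1m\tr R\to0$ in probability for all deterministic $R=R_m$ with $\|R\|_{2\to2}\leq1$, and
\item[(ii)] the matrix formed by $2m$ independent copies of $x$ is $K$-flat with probability $1-o(1)$.
\end{itemize}
If the columns of $X_m$ are $m$ independent copies of $x$, then $\mu_{X_m}$ converges to the uniform distribution on the unit disc.
In particular, this holds whenever the coordinates of $\sqrt m\,x$ are $4$-wise independent uniform signs.
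\end{theorem}

Hypothesis (i) is the standard condition for the Marchenko--Pastur law.
The last statement applies to random codewords from any binary linear code of dual distance at least $5$, where the Marchenko--Pastur law is due to Xia and Xiong~\cite{XX}.
It is false for $3$-wise independence: if $\sqrt m\,x$ is a randomly signed random column of a Sylvester--Hadamard matrix, then repeated columns produce an atom at zero.

To our knowledge, all three theorems are new.
They do not cover sparse frames or redundancy $1$, and they give no information about worst-case subensembles.
Note also that eigenvalues and flatness both depend on the basis of $\C^m$.

Section~2 derives the theorems from two lemmas, whose proofs occupy Sections~3 and~4.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, and $\|\cdot\|_{2\to2}$, $\|\cdot\|_F$ and $\|\cdot\|_{\max}$ for the operator norm, the Frobenius norm and the largest modulus of an entry.
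The all-ones vector is $\one$, the indicator vector of a set $E$ is $\one_E$, and products of vectors are entrywise.
We write $f\lesssim g$ or $f=O(g)$ if $|f|\leq Cg$ for a constant $C$ that depends only on $K$.
All other parameters are fixed before $m\to\infty$, and $m$ is always assumed to be large in terms of them.

\section{Proof of the main results}

We use Girko's Hermitization in the following form.

\begin{proposition}[Lemma~4.3 in~\cite{BC}]
\label{prop.girko}
Let $X_m$ be random $m\times m$ matrices.
Suppose that for almost every $z$, $\nu_{X_m-zI}$ converges to a non-random probability measure $\nu_z$, and for every $\eps>0$,
\[
\lim_{u\to\infty}\limsup_{m\to\infty}\PP\bigg\{\int_{|\log s|>u}|\log s|\,d\nu_{X_m-zI}(s)>\eps\bigg\}=0.
\]
Then the conclusion of Theorem~\ref{thm.main}(b) holds.
\end{proposition}

Our substitute for independence is the fact that an approximate eigenvector of a randomly permuted flat matrix cannot have many nearly equal coordinates.

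\begin{lemma}[Key delocalization lemma]
\label{lem.key}
For every $K\geq2$ and $\eps>0$, there exists $\eta>0$ with the following property.
Take $A\in\C^{n\times n}$ with $\|A\|_{2\to2}\leq K$ such that every nonzero row and column has $2$-norm at least $1/K$ and $4$-norm at most $Kn^{-1/4}$.
Put $a:=\frac1n\one^\top A\one$, and suppose $1/K\leq|z|\leq K$ and $|z-a|\geq1/K$.
Let $\Pi$ be a uniformly random permutation matrix.
Then with probability $1-o(1)$, uniformly in $A$ and $z$, every $w\neq0$ with $\|\Pi Aw-zw\|\leq\eta\|w\|$ and every $c\in\C$ satisfy
\[
\#\big\{i:\text{row $i$ of $A$ is nonzero},\ |(Aw)_i-c|\leq\eta\|w\|/\sqrt n\big\}\leq\eps n.
\]
\end{lemma}

We postpone the proof to Section~3, and first translate the lemma to subensembles.
Take $\Phi$, $z$ and $X$ as in Theorem~\ref{thm.main}(a), and put $M:=X-zI$.

\begin{lemma}
\label{lem.good}
For every $\eps>0$, there exists $\eta\in(0,1)$, depending only on $K$ and $\eps$, such that the following event $\mathcal G$ has probability $1-o(1)$.
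For all nonzero $w,y\in\C^m$ and all $c\in\C$,
\begin{itemize}
\item[(R)] if $\|Mw\|\leq\eta\|w\|$, then $\#\{j\in[m]:|w_j|\leq\eta\|w\|/\sqrt m\}\leq\eps m$, and
\item[(L)] if $\|M^\top y\|\leq\eta\|y\|$, then $\#\{l\in[n]:|\varphi_l^\top y-c|\leq\eta\|y\|/\sqrt m\}\leq\eps m$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $\sigma$ to a uniformly random permutation of $[n]$, define $\Pi e_j:=e_{\sigma(j)}$, and pad $\Phi$ with zero rows to get a square matrix $A$.
Apply Lemma~\ref{lem.key} with $\eps/2K$ to both $(A,\Pi)$ and $(A^\top,\Pi^\top)$, and call the resulting constant $\eta'$.

For (R), the vector $\tilde w:=\Pi(w,0)$ satisfies
\[
A\tilde w=(zw+Mw,0),
\qquad
\Pi A\tilde w-z\tilde w=\Pi(Mw,0).
\]
For (L), the first $m$ coordinates of $\tilde y:=z^{-1}\Pi^\top\Phi^\top y$ are $y+z^{-1}M^\top y$.
Thus $\|\tilde y\|\geq\|y\|/2$ for small $\eta$, and
\[
A^\top\tilde y=\Phi^\top y+z^{-1}\Phi^\top M^\top y,
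\qquad
\Pi^\top A^\top\tilde y-z\tilde y=z^{-1}\Pi^\top\Phi^\top M^\top y.
\]
Normalize so that $\|w\|=\|y\|=1$.
Each term containing $M$ has norm $O(\eta)$, and so at most $O(\eta^2n/\eta'^2)$ of its coordinates exceed $\eta'/(4\sqrt n)$ in modulus.
Both claims follow once $\eta$ is small in terms of $\eta'$, $\eps$ and $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
For (a), it suffices to obtain failure probability $O(\eps)+o(1)$ for small $\eps$.
Take $\eta$ and $\mathcal G$ from Lemma~\ref{lem.good}, and put $b:=\eps^2\eta^2$.
Draw $j\in[m]$ uniformly and independently of $\sigma$.
Let $u:=\varphi_{\sigma(j)}-ze_j$ be the $j$th column of $M$, and let $N$ consist of the other columns.
For $t\in(0,1]$, put
\[
R:=(M^*M+t^2I)^{-1},
\qquad
R':=(NN^*+t^2I)^{-1}.
\]
The Schur complement formula, interlacing, and the singularity of $NN^*$ give
\begin{equation}
\label{eq.schur}
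t^2R_{jj}(1+u^*R'u)=1,
\qquad
\max\{\tr R,t^{-2}\}\leq\tr R'\leq\tr R+t^{-2}.
\end{equation}
We will bound both $R_{jj}$ and $u^*R'u$ from below.
Let $g$ be an independent standard complex Gaussian vector.
For every nonzero $Q\succeq0$, we have $\E\exp(-g^*Qg/(\eps\tr Q))\leq\eps$, and so $\PP\{g^*Qg<\eps\tr Q\}\leq3\eps$.

\textbf{Claim I:} \emph{Fix $t$ and $\sigma\in\mathcal G$ with $\tr R\geq4m/b$. Then $R_{jj}<b\tr R/m$ with probability $O(\eps)$.}

Put $w:=R^{1/2}g$, and note that $\E\|Mw\|^2\leq m$.
Outside an event of probability $5\eps$,
\[
\|w\|^2\geq\eps\tr R,
\qquad
\|Mw\|^2\leq m/\eps\leq\eta^2\|w\|^2/4,
\qquad
|w_j|^2\leq R_{jj}/\eps.
\]
By (R), outside a further event of probability $\eps$, we also have $|w_j|^2>\eta^2\|w\|^2/m$.
These inequalities together imply $R_{jj}\geq b\tr R/m$.

\textbf{Claim II:} \emph{Fix $t$, $j$ and the values of $\sigma$ off $j$, with $\tr R'\geq4m/b$. Then the probability that $\mathcal G$ holds and $u^*R'u<b\tr R'/m$ is $O(\eps)$.}

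Let $y$ be the complex conjugate of $R'^{1/2}g$.
As before, outside an event of probability $5\eps$,
\[
\|y\|^2\geq\eps\tr R',
\qquad
\|N^\top y\|^2\leq\eta^2\|y\|^2/4,
\qquad
|u^\top y|^2\leq u^*R'u/\eps.
\]
Given $y$ satisfying the first two inequalities, let $Z$ be the set of values of $\sigma(j)$ for which $\mathcal G$ holds and $|u^\top y|\leq\eta\|y\|/\sqrt m$.
If $Z$ is nonempty, then any one of its members gives a matrix $M$ satisfying (L) and $\|M^\top y\|\leq\eta\|y\|$.
Taking $c=zy_j$ then shows $|Z|\leq\eps m$.
Since $\sigma(j)$ is independent of $y$ and uniform over at least $m/K$ values, it lies in $Z$ with probability at most $K\eps$.
The claim follows.

Call $t$ \textbf{bad} if $\tr R\geq4m/(bt)$.
If $t$ is bad, then the bounds $R_{jj}\geq b\tr R/m$ and $u^*R'u\geq b\tr R'/m$ would together contradict \eqref{eq.schur}.
Hence, for every fixed $t$,
\begin{equation}
\label{eq.bad}
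\PP\{\mathcal G\text{ holds and }t\text{ is bad}\}\lesssim\eps.
\end{equation}
Put $t_0:=b/(8m)$.
If $s_{\min}(M)\leq t_0$, then $t_0$ is bad, and so \eqref{eq.bad} gives the first bound in (a).

Next, given $\sigma$, draw $t\in[t_0,1]$ independently of $j$, with density proportional to $t^{1/2}(\tr R+t^{-2})$.
By \eqref{eq.schur}, this density is at most twice the one proportional to $t^{1/2}\tr R'$, which does not depend on $\sigma(j)$.
Both claims therefore still apply, and \eqref{eq.bad} holds for this random $t$.
By Markov's inequality, with probability $1-O(\eps)-o(1)$ over $\sigma$, the bad values of $t$ carry at most half of the mass.
In that case,
\[
\int_{t_0}^1t^{1/2}\tr R\,dt
\leq2\int_{t_0}^1t^{1/2}\Big(\frac{4m}{bt}+\frac1{t^2}\Big)dt
\lesssim\frac mb.
\]
Each singular value $s\in[t_0,\frac12]$ contributes at least $\int_s^{2s}t^{1/2}(s^2+t^2)^{-1}dt\geq s^{-1/2}/5$ to the left-hand side.
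This proves (a).

For (b), it suffices to show that every subsequence has a further subsequence along which the conclusion holds.
Since $|a|\leq K$ for $K$-flat matrices, we may assume that $a$ converges in distribution.
Suppose $z\neq0$ is not an atom of the limit.
By enlarging $K$, the hypotheses of (a) hold with probability as close to $1$ as we like.
Then (a) and the bound $\|X_m\|_{2\to2}\leq K$ give the uniform integrability required by Proposition~\ref{prop.girko}.
\end{proof}

For the applications, it remains to identify $\nu_z$.
For tight frames, we use the following asymptotic freeness statement, which is proved in Section~4.

\begin{lemma}
\label{lem.moments}
Under the hypotheses of Theorem~\ref{thm.okm}, the normalized trace of every fixed word in $X_m$ and $X_m^*$ converges in probability to a number that depends only on the word and on $v$.
\end{lemma}

\begin{proposition}[\cite{ZS,PR}]
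\label{prop.haar}
Let $U_m$ be the upper left $m\times m$ block of an $n\times n$ Haar unitary matrix, where $n/m\to v>1$.
Then $\mu_{vU_m}$ converges to $\mu_{\operatorname{OKM}(v)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm.okm}]
Since $\|X_m\|_{2\to2}\leq K$, Lemma~\ref{lem.moments} shows that $\nu_{X_m-zI}$ converges to a measure that depends only on $z$ and $v$.
By Theorem~\ref{thm.main}(b), $\mu_{X_m}$ converges to a measure that depends only on $v$.
To find it, let $\Phi_m$ be $\sqrt{n/m}$ times the first $m$ rows of a Haar unitary matrix.
By concentration on the sphere, these frames almost surely satisfy the hypotheses for all large $m$, with a suitable $K$.
For them, $X_m$ is distributed as $\sqrt{n/m}\,U_m$, and so Proposition~\ref{prop.haar} identifies the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.circular}]
Fix $z\in\C$ and $t>0$.
In the notation of \eqref{eq.schur}, with $u=x-ze_j$,
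\[
\tr R=\tr R'-\frac{u^*R'^2u}{1+u^*R'u},
\]
and the fraction is at most $t^{-2}$.
For $Q\in\{R',R'^2\}$, which is bounded and independent of $x$, we have $\E|x^*Qe_j|^2\to0$.
Then (i) gives $u^*Qu=\frac1m\tr Q+|z|^2Q_{jj}+o(1)$ in probability, uniformly over $j$ and the other columns.
The same holds for a complex Gaussian vector with covariance $\frac1mI$.
Replacing the columns by Gaussian vectors one at a time therefore changes $\frac1m\E\tr R$ by $o(1)$ in total.
Also, $\frac1m\tr R$ concentrates by the bounded differences inequality.
Thus $\nu_{X_m-zI}$ has the same limit as for the complex Ginibre ensemble.
Theorem~\ref{thm.main}(b) applies to both ensembles, and the Ginibre ensemble obeys the circular law~\cite{BC}.

Now suppose $\xi=\sqrt m\,x$ consists of $4$-wise independent uniform signs.
Then $\Var(x^*Rx)\leq2\|R\|_F^2/m^2$, which gives (i).
For (ii), only the operator norm needs checking.
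The vector $\xi$ is centered and isotropic, with $\|\xi\|^2=m$ and $\E\langle\xi,y\rangle^4\leq3$ for every real unit vector $y$.
For any such vector, the main theorem of Tikhomirov~\cite{Tikhomirov} bounds the norm of the sample covariance matrix of $2m$ copies by an absolute constant, with probability at least $1-1/m$.
\end{proof}

\section{Proof of Lemma~\ref{lem.key}}

Following Rudelson and Vershynin~\cite{RV}, we first rule out nearly sparse vectors.
We then count the remaining vectors at many scales.
The idea of balancing such a count against the entropy of a random permutation comes from the work of Backhausz and Szegedy~\cite{BS} on almost eigenvectors of random regular graphs.

In this section, we use the normalized norms $\|x\|_{L^r}:=(\frac1n\sum_i|x_i|^r)^{1/r}$ and inner product $\langle x,y\rangle:=\frac1n\sum_ix_i\overline{y_i}$.
We put $B:=\Pi A$ and
\[
\mathcal X_\theta:=\big\{u\in\C^n:\|u\|_{L^2}\leq3,\ \|u-\alpha\one\|_{L^{4/3}}\leq\theta\text{ for some }|\alpha|\leq2\big\}.
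\]

\begin{lemma}
\label{lem.large}
For every $\gamma\in(0,1)$, there exist $\theta>0$ and $T\geq1/\gamma$ such that with probability $1-o(1)$, for all $u,u'\in\mathcal X_\theta$, the vectors $f:=\Pi Au$ and $f':=A^*u'$ satisfy
\[
\frac1n\sum_{i:|f_i|\geq T}|f_i||f_i'|\lesssim\gamma.
\]
\end{lemma}

\begin{proof}
Take $T\geq4/\gamma$.
Let $\lambda$ range over the powers of $2$ in $[\gamma T/2,3K\sqrt n]$, and let $N_\lambda$ count the indices $i$ with $\min\{|f_i|,|f'_i|\}\geq\lambda$.
The terms with $|f_i'|\leq\gamma|f_i|$ or $|f_i|\leq\gamma|f_i'|$ contribute $O(\gamma)$.
The others contribute at most $\frac4{\gamma n}\sum_\lambda\lambda^2N_\lambda$.
It therefore suffices to show
\begin{equation}
\label{eq.matched}
\frac1n\sum_\lambda\lambda^2N_\lambda\lesssim\theta^2+\frac1{\gamma T}+o(1).
\end{equation}

We find a short description of the large coordinates of $Au$ by running the $p$-norm perceptron algorithm~\cite{GLS}.
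Write $u=\alpha\one+x$ with $\|x\|_{L^{4/3}}\leq\theta$.
Write $(Ax)_i=\langle x,r_i\rangle$, so that $\|r_i\|_{L^4}\leq K\sqrt n$.
Differentiating twice shows that $h(y):=\frac12\|y\|_{L^4}^2$ satisfies
\[
h(y+d)\leq h(y)+\re\langle\nabla h(y),d\rangle+\tfrac32\|d\|_{L^4}^2.
\]
Start with $y=0$, and run through the values of $\lambda$ in decreasing order.
As long as some $i$ has $|(A(x-\nabla h(y)))_i|>\lambda/8$, select $\omega\in\{\pm1,\pm\mathrm i\}$ with $\re\langle x-\nabla h(y),\omega r_i\rangle\geq\lambda/12$, and add $\lambda\omega r_i/(36K^2n)$ to $y$.
Each such step increases $\re\langle x,y\rangle-h(y)$ by at least $\lambda^2/(864K^2n)$.
By H\"older's inequality, this quantity never exceeds $\theta^2/2$.
Hence the numbers $t_\lambda$ of steps in the various stages satisfy
\begin{equation}
\label{eq.steps}
\sum_\lambda t_\lambda\lambda^2\lesssim\theta^2n.
\end{equation}

At the end of stage $\lambda$, round $\alpha$ to a point $\alpha_\lambda$ within distance $\lambda/(8K\sqrt n)$, taken from a fixed net of size $q_\lambda\lesssim n/\lambda^2$.
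Then $A(\alpha_\lambda\one+\nabla h(y))$ is within $\lambda/4$ of $Au$ in every coordinate.
Let $C_\lambda$ be the set of coordinates where it has modulus at least $\lambda/2$.
This set contains every $i$ with $|(Au)_i|\geq\lambda$, and $|C_\lambda|\lesssim n/\lambda^2$.
Moreover, $C_\lambda$ is determined by a \textbf{history}, consisting of $\alpha_\lambda$ and the multisets of pairs $(i,\omega)$ used in the stages $\lambda'\geq\lambda$.
Give this history the weight
\[
q_\lambda^{-1}e^{-10n/\lambda^3}\prod_{\lambda'\geq\lambda}(\lambda')^{-3t_{\lambda'}}.
\]
The weights of all possible histories sum to at most $1$, since $\prod_{\lambda'\geq\lambda}(1-\lambda'^{-3})^{-4n}\leq e^{10n/\lambda^3}$.
Define $C'_\lambda$ and $t'_\lambda$ in the same way from $A^*$ and $u'$.

For two fixed sets of size $O(n/\lambda^2)$, let $N$ be the number of points of the first that $\Pi$ sends into the second.
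Comparison with sampling with replacement gives $\E\lambda^N\leq e^{O(n/\lambda^3)}$.
Apply Markov's inequality to each pair of histories that produce sets of this size, with failure probability $(\log n)^{-2}$ times the product of their weights.
There are $O(\log n)$ values of $\lambda$.
So with probability $1-o(1)$, for all $\lambda$, $u$ and $u'$,
\[
N_\lambda\log\lambda\lesssim\frac n{\lambda^3}+\sum_{\lambda'\geq\lambda}(t_{\lambda'}+t'_{\lambda'})\log\lambda'+\log q_\lambda+\log\log n.
\]
Multiply by $\lambda^2/(n\log\lambda)$ and sum over $\lambda$.
The first term gives $O(1/(\gamma T))$.
The second gives $O(\theta^2)$ by \eqref{eq.steps}, since $\sum_{\lambda\leq\lambda'}\lambda^2/\log\lambda\lesssim\lambda'^2/\log\lambda'$.
The last two give $O(\log\log n/\log n)$.
This proves \eqref{eq.matched}.
\end{proof}

\begin{lemma}
\label{lem.spread}
There exist $\theta,\eta_0>0$, depending only on $K$, such that with probability $1-o(1)$, every $w$ with $\|w\|_{L^2}=1$ and $\|Bw-zw\|_{L^2}\leq\eta_0$ satisfies $\|w-\alpha\one\|_{L^{4/3}}>\theta$ for all $\alpha\in\C$.
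\end{lemma}

\begin{proof}
Fix a small $\gamma$, and work on the event in Lemma~\ref{lem.large}.
Decrease $\theta$ and choose $\eta_0$ so that $T(\theta+\eta_0)\leq\gamma^2$.
Suppose $w=\alpha\one+x$ is a counterexample.
Then $|\alpha|\leq2$, and $w$, $x$ and $\one$ all lie in the permutation-invariant set $\mathcal X_\theta$.
Put $f:=Bw$ and $E:=\{i:|f_i|\geq T\}$.
Up to an error of $O(\eta_0)$ in $L^2$,
\[
x=z^{-1}f\one_E-\alpha\one_E+(z^{-1}f-\alpha\one)\one_{E^c}.
\]
The second term has $L^2$ norm $O(1/T)$.
The third has entries $O(T)$ and $L^1$ norm $O(\theta+\eta_0)$, and so its $L^2$ norm is $O(\gamma)$.
Applying Lemma~\ref{lem.large} to the first term, we obtain
\[
|\langle Bx,y\rangle|=|\langle x,A^*\Pi^*y\rangle|\lesssim\gamma
\qquad\text{for }y\in\{\one,x\}.
\]
Taking $y=\one$ gives $\alpha a=\langle Bw,\one\rangle+O(\gamma)=\alpha z+O(\gamma)$, and so $|\alpha|\lesssim\gamma$.
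It follows that $\|x\|_{L^2}=1+O(\gamma)$ and $\|Bx-zx\|_{L^2}\lesssim\gamma$.
Taking $y=x$ now gives $|z|\lesssim\gamma$, which is false for small $\gamma$.
\end{proof}

The counting argument will use the following estimates for independent coordinates.

\begin{lemma}
\label{lem.independent}
Let $\zeta\in\C^n$ have independent coordinates of modulus at most $2$, and fix $\beta>0$.
\begin{itemize}
\item[(i)]
If $F\geq0$ is $\Lambda$-Lipschitz in $L^2$, then $\PP\{F(\zeta)\geq2\E F(\zeta)+\beta\}\leq e^{-gn}$, where $g>0$ depends only on $\Lambda$ and $\beta$.
\item[(ii)]
There exist $\tau(\beta),g(\beta)>0$, depending only on $\beta$ and $K$, with the following property.
If $\E\zeta=0$, $y\in\C^n$, and $\mathcal S\subseteq\C$ has at most $17K^2$ points in each unit disc, then
\[
\#\big\{i:\Var((A\zeta)_i)\geq\beta,\ \dist(y_i+(A\zeta)_i,\mathcal S)\leq\tau(\beta)\big\}<\beta n
\]
with probability at least $1-e^{-g(\beta)n}$.
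\end{itemize}
\end{lemma}

\begin{proof}
For (i), the set $\{F\leq2\E F\}$ has probability at least $\frac12$.
For fixed $h>0$, McDiarmid's inequality shows that $\zeta$ is within Hamming distance $hn$ of this set with probability at least $1-e^{-h^2n}$.
Changing $hn$ coordinates changes $F$ by at most $4\Lambda\sqrt h$, which is less than $\beta$ for small $h$.

For (ii), consider any $i$ with $\Var((A\zeta)_i)\geq\beta$.
Either the real or the imaginary part of $(A\zeta)_i$ has variance at least $\beta/2$, and $\|A\|_{\max}\leq Kn^{-1/4}$.
By the Berry--Esseen theorem, $(A\zeta)_i$ lies in a given disc of radius $2\tau$ with probability $O(\tau/\sqrt\beta)+o(1)$.
Chebyshev's inequality then gives, for every fixed $D\geq1\geq\tau$,
\[
\PP\{\dist(y_i+(A\zeta)_i,\mathcal S)\leq2\tau\}\lesssim D^{-2}+D^2\tau/\sqrt\beta+o(1).
\]
Choose $D$ and then $\tau$ so that this probability is at most $\beta/4$.
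Let $\psi$ equal $1$ on $[0,\tau]$, vanish on $[2\tau,\infty)$, and be linear in between.
Now apply (i), with $\beta/2$, to $F(\zeta):=\frac1n\sum_i\psi(\dist(y_i+(A\zeta)_i,\mathcal S))$, where the sum runs over these $i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.key}]
Define $\Sigma_{il}:=|A_{il}|^2$.
Then $\|\Sigma\|_{2\to2}\leq\|\Sigma\|_F\leq K^2$, and a direct computation gives $\E\|\Sigma(\Pi-\frac1n\one\one^\top)\Sigma\|_F^2\leq\|\Sigma\|_F^4/(n-1)$.
We may therefore work on the event that Lemma~\ref{lem.spread} applies and
\begin{equation}
\label{eq.mixing}
\|\Sigma(\Pi-\tfrac1n\one\one^\top)\Sigma\|_{2\to2}\leq n^{-1/4}.
\end{equation}
We will choose constants in the order
\[
\delta_0,\quad\beta_0,\quad\rho,\quad\beta_1,\quad\beta_2,\quad J,\quad L,\quad\eta,
\]
each depending only on $K$, $\eps$ and its predecessors, with $\beta_0,\beta_1,\beta_2\leq\eps/8$.

Suppose the conclusion fails.
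Scale the counterexample so that $\|w\|_{L^2}=1$, which forces $|c|\lesssim\eps^{-1/2}$.
Then round $c$ and the coordinates of $w$ to the lattice $\eta\ZZ$.
For small $\eta$, the rounded pair satisfies
\begin{gather}
\label{eq.rounded}
\|w\|_{L^2}\leq2,
\qquad
\|Aw-z\Pi^*w\|_{L^2}\lesssim\eta,
\qquad
\inf_\alpha\|w-\alpha\one\|_{L^{4/3}}\geq\theta/2,\\
\label{eq.atom}
|(Aw)_i-c|\leq\sqrt\eta\quad\text{for at least $\eps n/2$ nonzero rows $i$.}
\end{gather}
Let $\mu$ be the empirical distribution of the coordinates of $w$.
It has $O(\sqrt n/\eta)$ atoms, and so there are only $e^{o(n)}$ possibilities for $(\mu,c)$.
We fix one, and show that a corresponding $w$ exists with exponentially small probability.

\textbf{Step 1: Grids.}
For an integer $L\geq2$ and a shift $\xi\in\C$, put $\delta_j:=\delta_0L^{-j}$.
The \textbf{cells} of level $j$ are the half-open squares of the grid $\xi+\delta_j\ZZ$, which we index by $\ZZ$.
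Call level $j$ \textbf{clean} if $\mu$ gives mass at most $\rho$ to the points within $\rho^2\delta_j$ of the grid lines.

Let $W$ and $W'$ be independent with law $\mu$.
By \eqref{eq.rounded}, there are $T_0,p_0>0$, depending only on $\theta$, such that $\PP\{\theta/4\leq|W-W'|\leq T_0\}\geq p_0$.
Put $\delta_0:=16T_0$, and draw $\xi$ uniformly from a square of side $\delta_0$.
Level $0$ separates each such pair with probability at most $1/8$.
So with probability at least $3/4$, it separates at most half of them, in which case
\begin{equation}
\label{eq.top}
\E\Var(W\mid\text{its cell of level }0)\geq p_0\theta^2/64.
\end{equation}
Also, each level is clean with probability at least $1-4\rho$, by Markov's inequality.
Taking $\rho\leq1/32$, we may fix $\xi$, depending only on $\mu$, so that \eqref{eq.top} holds and at least $J/2$ of the levels $1,\ldots,J$ are clean.

The \textbf{$j$-labels} of $w$ are the indices of the level-$j$ cells that contain its coordinates.
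Let $w_l^{(j)}$ and $\delta_j^2V_l^{(j)}$ be the mean and variance of $\mu$ conditioned on the level-$j$ cell that contains $w_l$, and put
\[
d^{(j)}:=(w-w^{(j)})/\delta_j,
\qquad
s^{(j)}:=\Sigma V^{(j)}.
\]
Entrywise, we have $|d^{(j)}|^2\leq2$, $V^{(j)}\leq2$ and $s^{(j)}\leq2K^2$.
Since $V^{(j)}$ is the average of $|d^{(j)}|^2$ over each cell, all $r,\beta>0$ satisfy
\begin{equation}
\label{eq.chebyshev}
\#\{l:|d^{(j)}_l|\geq r,\ V^{(j)}_l<\beta r^2\}\leq\beta n.
\end{equation}

\textbf{Step 2: Regular levels.}
Let $\mathcal S_j$ consist of $c$ and of $z$ times each conditional mean of level $j$.
Call level $j$ \textbf{$\beta$-regular} if
\[
\#\big\{i:s_i^{(j)}\geq2\beta,\ \dist((Aw^{(j+1)})_i,\mathcal S_j)\leq\tau(\beta)\delta_j\big\}<\beta n.
\]
This depends only on the $(j+1)$-labels.
We use it for $\beta\in\{\beta_0,\beta_1,\beta_2\}$.

Let $\PP_\mu$ denote the law under which the coordinates of $w$ are instead drawn independently from $\mu$.
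Under $\PP_\mu$, and given the $j$-labels, the vector $\zeta:=(w^{(j+1)}-w^{(j)})/\delta_j$ has independent centered coordinates.
For large $L$, it satisfies $\Var((A\zeta)_i)\geq s_i^{(j)}-2K^2/L^2\geq s_i^{(j)}-\beta$.
Lemma~\ref{lem.independent}(ii) then gives
\begin{equation}
\label{eq.gain}
\PP_\mu\{\text{level $j$ is not $\beta$-regular}\mid j\text{-labels}\}\leq e^{-g(\beta)n}.
\end{equation}
Importantly, $g(\beta)$ does not depend on $L$.

Return to our counterexample $w$, and suppose level $j\leq J$ is $\beta$-regular.
We have $\|Aw-Aw^{(j+1)}\|_{L^2}\lesssim\delta_j/L$.
If $L$ is large and $\eta$ is small, then outside a set of $\beta n$ coordinates, both this vector and $Aw-z\Pi^*w$ have entries of modulus at most $\tau(\beta)\delta_j/4$.
It follows that all but $2\beta n$ of the indices $i$ with $s_i^{(j)}\geq2\beta$ satisfy
\begin{equation}
\label{eq.far}
|(Aw)_i-c|>\sqrt\eta
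\qquad\text{and}\qquad
|(\Pi^*d^{(j)})_i|\geq\tau(\beta)/2K.
\end{equation}
Call level $j$ \textbf{$\beta$-rich} if $s_i^{(j)}\geq2\beta$ for all but $\eps n/8$ of the nonzero rows $i$.
Comparing \eqref{eq.far} with \eqref{eq.atom}, we see that
\begin{equation}
\label{eq.conflict}
\text{no level $j\leq J$ of $w$ is both $\beta$-regular and $\beta$-rich.}
\end{equation}

\textbf{Step 3: Level $0$ is atypical.}
Under $\PP_\mu$, the entries of $V^{(0)}$ are i.i.d.
By \eqref{eq.top}, $\E s_i^{(0)}$ is bounded below on the nonzero rows by a positive constant that depends only on $K$.
Moreover, $\E\|s^{(0)}-\E s^{(0)}\|_{L^2}^2\leq\|\Sigma\|_F^2/n\to0$.
Apply Lemma~\ref{lem.independent}(i) to $\|s^{(0)}-\E s^{(0)}\|_{L^2}$ as a function of $V^{(0)}$, and combine with \eqref{eq.gain}.
This gives $\beta_0,g_0>0$, depending only on $K$ and $\eps$, such that
\begin{equation}
\label{eq.first}
\PP_\mu\{\text{level $0$ is not both $\beta_0$-regular and $\beta_0$-rich}\}\leq e^{-g_0n}.
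\end{equation}
By \eqref{eq.conflict}, the labels of $w$ belong to this event.

\textbf{Step 4: Wide levels are atypical.}
Let $I$ index the nonzero columns of $A$, and put $\gamma:=\rho^5$.
Call level $j$ \textbf{wide} if $\|d^{(j)}\one_I\|_{L^2}^2\geq\gamma$.
We claim that for suitable $\beta_1$ and $\beta_2$, a wide level $j\leq J$ of $w$ cannot be both $\beta_1$-regular and $\beta_2$-regular.

Suppress the superscript $j$.
At least $\gamma n/4$ indices $l\in I$ have $|d_l|^2\geq\gamma/2$.
By \eqref{eq.chebyshev}, at least $\gamma n/8$ of these have $V_l\geq\gamma^2/16$.
Hence $\langle s,\one\rangle\geq\gamma_1:=\gamma^3/(128K^2)$.
Suppose the level is $\beta_1$-regular, and put $\kappa:=\beta_1\tau(\beta_1)^2/(4K^2)$.
By \eqref{eq.far} and \eqref{eq.chebyshev}, there is a set $E$ of at most $3\beta_1n$ indices, outside of which $(\Pi s)_l\geq2\beta_1$ implies $V_l\geq\kappa$.
Thus, entrywise,
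\[
V\geq\frac{\kappa}{2K^2}\big(\Pi\Sigma V-2\beta_1\one-2K^2\one_E\big).
\]
Apply the nonnegative matrix $\Sigma$ to both sides, and use \eqref{eq.mixing} to get
\[
s\geq\frac\kappa{2K^2}\big(\langle s,\one\rangle\Sigma\one-e\big),
\qquad
\|e\|_{L^2}\lesssim\sqrt{\beta_1}.
\]
On the nonzero rows, $\Sigma\one\geq K^{-2}$.
Choose $\beta_1$ so small that at most $\eps n/8$ entries of $e$ exceed $\gamma_1/(2K^2)$.
Then the level is $\beta_2$-rich for $\beta_2\leq\kappa\gamma_1/(8K^4)$, and the claim follows from \eqref{eq.conflict}.

Put $g_1:=\frac12\min\{g(\beta_1),g(\beta_2)\}$.
Revealing the labels one level at a time, \eqref{eq.gain} gives
\begin{equation}
\label{eq.second}
\PP_\mu\{\text{at least $J/2$ of the levels $1,\ldots,J$ fail $\beta_1$- or $\beta_2$-regularity}\}\leq2^Je^{-g_1Jn/2}.
\end{equation}

\textbf{Step 5: The union bound.}
Fix a level $k$.
Let $\ell,\ell'\in\ZZ^n$ be the $k$-labels of $w$ and of $\Pi^*w$, and let $H$ be the number of rearrangements of $\ell$, which depends only on $\mu$ and $k$.
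Under $\PP_\mu$, these rearrangements are equally likely.
They have total probability $e^{-o(n)}$ by Stirling's formula, since $\mu$ has $O(\sqrt n/\eta)$ atoms.
So an event of $\PP_\mu$-probability $p$ that depends only on the $k$-labels contains at most $pHe^{o(n)}$ of them.
On the other hand, any fixed pair $(\ell,\ell')$ satisfies $\Pi^*\ell=\ell'$ with probability at most $1/H$.

It remains to count the choices of $\ell'$ given $\ell$.
The vector $z^{-1}Aw^{(k)}$ is determined by $\ell$.
Let $D\in\ZZ^n$ be the difference between $\ell'$ and the $k$-labels of this vector.
Then $|D_i|\leq2+|e_i|$, where now
\[
e:=\frac{\Pi^*w-z^{-1}Aw^{(k)}}{\delta_k},
\qquad
\|e\|_{L^2}\lesssim\|d^{(k)}\one_I\|_{L^2}+\frac\eta{\delta_k}.
\]
We take $\eta\leq\sqrt\gamma\,\delta_{J+1}$.
The number of $D\in\ZZ^n$ with $\|D\|_{L^2}^2\leq t$ is at most $e^{\chi(t)n}$, where
\[
\chi(t):=\inf_{r>0}\Big(rt+\log\sum_{q\in\ZZ}e^{-r|q|^2}\Big).
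\]
This function is finite, and $\chi(t)\to0$ as $t\to0$.
There are two cases.

\textbf{Case I:} Some clean level $k\in[J]$ is not wide.
Then $\|e\|_{L^2}^2\lesssim\rho^5$.
We have $D_i=0$ unless $|e_i|\geq\rho^2$ or $(\Pi^*w)_i$ is within $\rho^2\delta_k$ of a grid line.
Hence $\|D\|_{L^2}^2\lesssim\rho$.
Choose $\rho$ so that this leaves at most $e^{g_0n/2}$ choices of $D$.
Since $\ell$ lies in the event \eqref{eq.first}, this case has probability at most $Je^{-g_0n/2+o(n)}$.

\textbf{Case II:} Every clean level in $[J]$ is wide.
Take $k=J+1$.
Then $\|D\|_{L^2}\lesssim1$, which leaves at most $e^{C_0n}$ choices of $D$, where $C_0$ depends only on $K$.
By Step~4, $\ell$ lies in the event \eqref{eq.second}.
Choose $J$ so that $g_1J/2\geq C_0+1$.
Then this case has probability at most $e^{-n+o(n)}$.

Summing over the $e^{o(n)}$ choices of $(\mu,c)$ completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem.moments}}

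In this section, implied constants may also depend on the length of the word.
Write $X=\Phi S$ with $Se_j:=e_{\sigma(j)}$, and view $\Phi$ and $S$ as blocks of square matrices indexed by $[m]\sqcup[n]$.
Let $P_1$ and $P_2$ project onto the two parts.
Call
\[
\Phi,\quad\Phi^*,\quad\Phi^*\Phi-P_2
\qquad\text{and}\qquad
S,\quad S^*,\quad\Delta:=SS^*-\tfrac mnP_2
\]
the \textbf{small} and \textbf{centered} letters, respectively.
Small letters have entries $o(1)$, and centered letters have trace zero.

Since $\Phi\Phi^*=\frac nmP_1$ and $S^*S=P_1$, the product of two letters of one kind is a linear combination of $P_1$, $P_2$ and letters of that kind.
Multiplying a letter by $P_1$ or $P_2$ gives that letter or zero.
So every word in $X$ and $X^*$ is a linear combination of $P_1$, $P_2$ and alternating products of letters, with coefficients that are Laurent polynomials in $n/m$.
It suffices to show that every alternating product has trace $o(n)$ in probability.

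A \textbf{chain} of length $k$ is a product $W=G_1T_1G_2\cdots T_{k-1}G_k$ with each $G_i$ small and each $T_i$ centered.
We will show that every chain satisfies
\begin{equation}
\label{eq.chain}
\E\sum_{\alpha,\beta}|W_{\alpha\beta}|^4=o(n).
\end{equation}
This suffices by H\"older's inequality.
Indeed, apart from single centered letters, the trace of an alternating product has the form $\tr(WT)$, where $T$ has bounded entries, at most one of which is nonzero in each row.

For $k=1$, \eqref{eq.chain} holds since $\|G_1\|_{\max}\to0$ and $\|G_1\|_F^2\lesssim n$.
Now take $k\geq2$, and assume \eqref{eq.chain} for shorter chains.
For $l\in[n]$, put $\mathcal B(l):=\sigma^{-1}(l)\sqcup\{l\}$.
A superscript $ll'$ means that $\sigma$ has been followed by the transposition of $l$ and $l'$.
This preserves the law of $\sigma$, and it changes each centered letter only in the principal submatrix indexed by $\mathcal B:=\mathcal B(l)\cup\mathcal B(l')$.

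We first bound the fluctuations of $W$.
Define
\[
Y_{\alpha l}:=\sum_{W'}\sum_{\gamma\in\mathcal B(l)}|W'_{\alpha\gamma}|^2,
\qquad
Z_{l\beta}:=\sum_{W'}\sum_{\gamma\in\mathcal B(l)}|W'_{\gamma\beta}|^2,
\]
where $W'$ runs over all shorter chains.
Both matrices have bounded row and column sums, and $\E\|Y\|_F^2=o(n)$ by induction.
Expand $W^{ll'}-W$ according to the first and last letters that change.
This gives
\[
\Gamma_{\alpha\beta}:=\frac1n\sum_{l,l'}|W^{ll'}_{\alpha\beta}-W_{\alpha\beta}|^2
\lesssim\frac1n\sum_{l,l'}(Y_{\alpha l}+Y_{\alpha l'})(Z_{l\beta}+Z_{l'\beta})
\lesssim(YZ)_{\alpha\beta}+\frac1n.
\]
The random transposition walk has spectral gap $2/n$~\cite{DS}, and so $\Var f\lesssim\E\Gamma(f)$, where $\Gamma(f):=\frac1n\sum_{l,l'}|f^{ll'}-f|^2$.
For real centered $f$, applying this to $f$ and $f^2$ yields $\E f^4\lesssim\E f^2\Gamma(f)+(\E\Gamma(f))^2$.
By Cauchy--Schwarz, $\E f^4\lesssim\E\Gamma(f)^2$.
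Therefore
\[
\sum_{\alpha,\beta}\E|W_{\alpha\beta}-\E W_{\alpha\beta}|^4\lesssim\E\|YZ\|_F^2+1=o(n).
\]

Since $\E W$ has bounded entries, it remains to show $\|\E W\|_F^2=o(n)$.
We have $\|\E W\|_F^2=\E\tr(T_1Q)$, where $Q:=G_2T_2\cdots G_k(\E W)^*G_1$.
Draw $l,l'\in[n]$ uniformly and independently.
For $\alpha,\beta\in\mathcal B(l)$, expanding according to the first letter that changes gives
\[
|Q^{ll'}_{\alpha\beta}-Q_{\alpha\beta}|\lesssim\sum_{W'}\sum_{\gamma\in\mathcal B}|W'_{\alpha\gamma}|.
\]
This has expectation $o(1)$: we use induction when $\gamma\in\mathcal B(l)$, and the bound on the row norms of $W'$ when $\gamma\in\mathcal B(l')$.
If $T_1=\Delta$, it follows that
\[
\tfrac1n\E\tr(\Delta Q)=\E\Delta_{ll}Q^{ll'}_{ll}+o(1)=\E\Delta_{l'l'}Q_{ll}+o(1)=o(1),
\]
since $\tr\Delta=0$.
If $T_1=S$, then, reading an entry as zero when its index is undefined,
\[
\tfrac1n\E\tr(SQ)=\E Q^{ll'}_{\sigma^{-1}(l),l}+o(1)=\E Q_{\sigma^{-1}(l'),l}+o(1)=o(1),
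\]
since $\|Q\|_F^2\lesssim n$.
The case $T_1=S^*$ is the same with the indices exchanged.
This proves \eqref{eq.chain}, and with it the lemma.\qed

\end{document}
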